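# A short proof of the Murnaghan-type representation theorem for the elliptic Hall algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each partition $\lambda$, Bechtloff Weising constructed a graded module $\widetilde W_\lambda$ over the positive elliptic Hall algebra on which the Macdonald operator is diagonalizable with simple spectrum. We give a short proof of this theorem. It uses no nonsymmetric Macdonald polynomials, intertwiners or periodic tableaux, and no presentation of the elliptic Hall algebra. The action comes from setting one variable to zero. The spectrum comes from one leading-coefficient computation on Hecke invariants.

## 1. Previous work and what is new

Dunkl and Luque [6] constructed nonsymmetric and symmetric vector-valued Macdonald polynomials in finitely many variables. Bechtloff Weising showed that, along the shapes $(n-|\lambda|,\lambda)$, the symmetric ones stabilize to an eigenbasis of a module over the positive elliptic Hall algebra $\mathcal E^+$. This is the main theorem (Theorem 4.9) of [1]. The full proof, the only one I know, is in [2]. A related construction through the double Dyck path algebra, [3] combined with [7], gives an action of the subalgebra $\mathcal E^{>}$.

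The proof in [1, 2] has five stages:

1. Develop a partial order on periodic standard tableaux.
2. Construct a nonsymmetric eigenbasis $F_\tau$ with intertwiners.
3. Decompose the module into irreducible affine Hecke modules and find their invariants.
4. Prove triangularity and stability for distinguished $F_\tau$, and symmetrize.
5. Renormalize the action using structure theory of Schiffmann and Vasserot [12].

The contribution of this note is a simpler proof of the same theorem, with two changes.

* **Stages 1–4 are replaced by a direct computation on invariants** (Lemmas 3 and 4). We filter by the sum of the squares of the exponents. On the associated graded space, the eigenvectors are plain sums of seminormal basis vectors. Stability then follows from simplicity of the spectrum.
* **Stage 5 is deduced from the lemma that provides the connecting maps** (Lemmas 1 and 2), by applying that lemma to a universal module.

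The only quoted results are the PBW theorem and Young's seminormal form. Both are already needed to write down the modules.

Several ideas are borrowed. Diagonalization by triangularity is Macdonald's method [9, Ch. VI], and it is used for nonsymmetric vector-valued polynomials in [6]. Compatibilities of the kind in Lemma 1 occur in [8, 2, 3]; we prove the version we need. Subtracting constants from the Macdonald operators to obtain a stable action comes from [12, §1.4]. The longer route of [2] also yields explicit expansions and a Pieri rule, which we do not treat.

## 2. Definitions and statement

Let $K=\mathbb Q(q,t)$ and $\mathbb N=\{0,1,2,\dots\}$. We follow the conventions of [1], but write $g_i$ for the element $tT_i^{-1}$ of that paper.

### Algebras

The algebra $\mathcal A_n$ is generated by $g_1,\dots,g_{n-1}$ and commuting elements $\theta_1,\dots,\theta_n$, subject to the braid relations and
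$$(g_i-t)(g_i+1)=0,\qquad g_i\theta_ig_i=t\theta_{i+1},\qquad g_i\theta_j=\theta_jg_i\quad(j\ne i,i+1).$$
Put $\pi_n=\theta_1g_1\cdots g_{n-1}$. Then
$$\theta_i=t^{1-i}\,g_{i-1}\cdots g_1\,\pi_n\,g_{n-1}^{-1}\cdots g_i^{-1}.\tag{1}$$

The positive double affine Hecke algebra $\mathcal D_n$ is obtained by adjoining commuting elements $X_1,\dots,X_n$. They satisfy the same relations with the $g_i$ as the $\theta_j$ do, and
$$\pi_n\,f(X_1,\dots,X_n)=f(X_2,\dots,X_n,qX_1)\,\pi_n.\tag{2}$$
It is graded by degree in $X$. The PBW theorem [5] says that the elements $X^\alpha\theta^\beta g_\sigma$, with $\alpha,\beta\in\mathbb N^n$ and $\sigma\in S_n$, form a basis. Here $g_\sigma$ is the product of the $g_i$ along a reduced word for $\sigma$.

With $\partial_if=(f-s_if)/(X_{i+1}-X_i)$, the relations give the usual formulas
$$g_if=(s_if)g_i+(t-1)X_{i+1}\partial_if,\qquad g_i^{-1}f=(s_if)g_i^{-1}+(1-t^{-1})X_i\partial_if.\tag{3}$$
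The same formulas hold with $\theta$ in place of $X$. In particular, the power sums $p_\ell(X)$ and $p_\ell(\theta)$ commute with every $g_i$.

Let $\epsilon_n$ be the idempotent proportional to $\sum_\sigma g_\sigma$. On any module it projects onto the vectors $w$ with $g_iw=tw$ for all $i$. As in [1, 11], $\mathcal E^+$ is the stable limit of the spherical algebras. That is, it is the graded subalgebra of $\prod_{n\ge1}\epsilon_n\mathcal D_n\epsilon_n$ generated by
$$P_{\ell,0}=\big(q^\ell p_\ell(X)\epsilon_n\big)_n,\qquad P_{0,\ell}=\big(p_\ell(\theta)\epsilon_n\big)_n\qquad(\ell>0).$$

### Modules

For an $\mathcal A_n$-module $U$, put
$$V(U)=\mathcal D_n\otimes_{\mathcal A_n}U=K[X_1,\dots,X_n]\otimes U,\qquad W(U)=\epsilon_nV(U).$$

The content $c(\square)$ of a box is its column number minus its row number. For a standard tableau $\tau$, let $c_\tau(i)$ be the content of the box numbered $i$. For $\mu\vdash n$, let $S^\mu$ be the irreducible Hecke module of shape $\mu$, made into an $\mathcal A_n$-module by $\theta_1=1$. In seminormal form [10, Theorem 4.1] it has a basis $v_\tau$, indexed by the standard tableaux of shape $\mu$, with
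$$\theta_iv_\tau=t^{c_\tau(i)}v_\tau,\qquad g_iv_\tau=a_i(\tau)v_\tau+(1+a_i(\tau))v_{s_i\tau},\qquad a_i(\tau)=\frac{t-1}{1-t^{c_\tau(i)-c_\tau(i+1)}}.\tag{4}$$
Here $v_{s_i\tau}=0$ if $s_i\tau$ is not standard.

Fix a partition $\lambda$. For $n\ge\max(1,|\lambda|+\lambda_1)$, put $\lambda^{(n)}=(n-|\lambda|,\lambda)$ and $W^{(n)}=W(S^{\lambda^{(n)}})$. Let $\square_0$ be the box of $\lambda^{(n+1)}/\lambda^{(n)}$. Define $r:S^{\lambda^{(n+1)}}\to S^{\lambda^{(n)}}$ by
$$r(v_\tau)=\begin{cases}v_{\tau|_{\lambda^{(n)}}}&\text{if }\tau(\square_0)=n+1,\\0&\text{otherwise.}\end{cases}$$
By (4), $r$ is $\mathcal A_n$-linear and $r\theta_{n+1}=t^{c(\square_0)}r$. Such a map is unique up to a scalar, so the scaling of the seminormal basis does not affect the construction. The connecting map is
$$\Phi(f\otimes u)=f|_{X_{n+1}=0}\otimes r(u).\tag{5}$$
By (3) it commutes with $g_1,\dots,g_{n-1}$, so it sends $W^{(n+1)}$ to $W^{(n)}$. Let $\widetilde W_\lambda$ be the space of elements of bounded degree in $\varprojlim W^{(n)}$. On $W^{(n)}$ define
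$$\Delta_\ell^{(n)}=p_\ell(\theta)-\sum_{\square\in\lambda^{(n)}}t^{\ell c(\square)}.$$

A *reverse tableau* is a filling by elements of $\mathbb N$ that decreases weakly along rows and strictly down columns. Let $\Omega(\lambda)$ be the set of finitely supported reverse tableaux of shape $\bigcup_n\lambda^{(n)}$. (The word "increases" in [1, Definition 4.7] is a misprint.) For $T\in\Omega(\lambda)$, put
$$|T|=\sum_\square T(\square),\qquad E_\ell(T)=\sum_\square\big(q^{\ell T(\square)}-1\big)t^{\ell c(\square)}.$$

**Theorem** (Bechtloff Weising). *Let $\lambda$ be any partition.*

*(a) For $\ell>0$, the operators $p_\ell(X)$ and $\Delta^{(n)}_\ell$ have limits $p_\ell[X]^\bullet$ and $\Delta_\ell$ on $\widetilde W_\lambda$. The assignments*
$$P_{\ell,0}\mapsto q^\ell p_\ell[X]^\bullet,\qquad P_{0,\ell}\mapsto\Delta_\ell$$
*make $\widetilde W_\lambda$ a graded $\mathcal E^+$-module.*

*(b) $\widetilde W_\lambda$ has a basis $\{\mathfrak P_T\}_{T\in\Omega(\lambda)}$, where $\mathfrak P_T$ is homogeneous of degree $|T|$ and $\Delta_\ell\mathfrak P_T=E_\ell(T)\mathfrak P_T$. The eigenvalues $E_1(T)$ of $\Delta=\Delta_1$ are distinct.*

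The proof constructs $\mathfrak P_T$ as a limit of eigenvectors in $W^{(n)}$, which are the symmetric vector-valued Macdonald polynomials. Section 6 compares our normalization with that of [1].

## 3. Setting the last variable to zero

**Lemma 1.** *Let $U'$ be an $\mathcal A_{n+1}$-module, $U$ an $\mathcal A_n$-module, and $z\in K$. Let $r:U'\to U$ be $\mathcal A_n$-linear with $r\theta_{n+1}=zr$. Then the map $\Phi:V(U')\to V(U)$ given by (5) is $\mathcal A_n$-linear and satisfies $\Phi\theta_{n+1}=z\Phi$. In particular,*
$$\Phi\,p_\ell(X)=p_\ell(X)\,\Phi,\qquad \Phi\,p_\ell(\theta)=\big(p_\ell(\theta)+z^\ell\big)\Phi.\tag{6}$$

*Proof.* Clearly $\Phi X_{n+1}=0$ and $\Phi$ commutes with $X_1,\dots,X_n$. By (3) it commutes with $g_1,\dots,g_{n-1}$. Write $\equiv$ for congruence modulo the right ideal $X_{n+1}\mathcal D_{n+1}$, so that $d\equiv d'$ implies $\Phi d=\Phi d'$.

We have $\pi_n=\pi_{n+1}g_n^{-1}$ and $\pi_{n+1}X_n\equiv0$. So the second formula in (3) gives
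$$\pi_nf\equiv\pi_{n+1}(s_nf)g_n^{-1}=f(X_2,\dots,X_n,qX_1,X_{n+1})\,\pi_n .$$
Comparison with (2) shows that $\Phi\pi_n=\pi_n\Phi$. By (1), $\Phi$ is $\mathcal A_n$-linear.

Next, $\theta_{n+1}=t^{-n}g_n\cdots g_1\pi_{n+1}$. Using $g_iX_i=tX_{i+1}g_i^{-1}$ and $g_nX_{n+1}\equiv X_ng_n$, we get
$$\theta_{n+1}X_{n+1}=qt^{-n}g_n\cdots g_1X_1\pi_{n+1}\equiv0,$$
$$\theta_{n+1}X_n=t^{-n}g_nX_{n+1}g_{n-1}\cdots g_1\pi_{n+1}\equiv X_n\theta_{n+1}.$$
Thus $\Xi=\Phi\circ(\theta_{n+1}-z)$ satisfies $\Xi X_{n+1}=0$ and $\Xi X_n=X_n\Xi$. It also commutes with $g_1,\dots,g_{n-1}$, and hence with each $X_i=tg_i^{-1}X_{i+1}g_i^{-1}$ for $i<n$. Since $\Xi$ kills $1\otimes U'$, it is zero. ∎

**Lemma 2.** *For $z\in K$ and $k\in\mathbb Z$, there is a graded automorphism of $\mathcal E^+$ that fixes every $P_{\ell,0}$ and sends every $P_{0,\ell}$ to $P_{0,\ell}+kz^\ell$.*

*Proof.* Take $U=\mathcal A_n\epsilon_n$ and $U'=\mathcal A_{n+1}\epsilon_{n+1}$. By PBW, each is free of rank one over its polynomial ring $K[\theta]$. Define
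$$r\big(f(\theta)\epsilon_{n+1}\big)=f(\theta_1,\dots,\theta_n,z)\,\epsilon_n.$$
This map is $\mathcal A_n$-linear by the $\theta$-version of (3), and $r\theta_{n+1}=zr$. Lemma 1 gives a map $\Phi:\mathcal D_{n+1}\epsilon_{n+1}\to\mathcal D_n\epsilon_n$ satisfying (6) and $\Phi(\epsilon_{n+1})=\epsilon_n$.

Let $R$ be a noncommutative polynomial with $R(P_{\ell,0};P_{0,\ell})=0$ in $\mathcal E^+$, where $\ell$ ranges over the positive integers. Put
$$R_n(k)=R\big(q^\ell p_\ell(X);\,p_\ell(\theta)+kz^\ell\big)\,\epsilon_n\in\mathcal D_n\epsilon_n.$$
By assumption $R_n(0)=0$ for all $n$, and by (6),
$$\Phi\big(R_{n+1}(k)\big)=R_n(k+1).$$
Hence $R_n(k)=0$ for all $n$ and all integers $k\ge0$. Since $R_n(k)$ is a polynomial in $k$, it vanishes for all $k\in\mathbb Z$. The substitution therefore preserves all relations. Replacing $k$ by $-k$ gives its inverse. ∎

*Remark.* The proof printed in [1] performs this shift in the finite-rank spherical algebras, which cannot be taken literally. In rank one, the relation $P_{0,2}=P_{0,1}^2$ is not preserved by subtracting $1$ from both generators. The shift has to be made in $\mathcal E^+$. There it can also be deduced from the presentation in [4] and the isomorphism theorem of [11], but Lemma 2 needs neither.

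## 4. Leading coefficients

Let $U$ be any $\mathcal A_n$-module, and write elements of $V(U)$ as $w=\sum_\alpha X^\alpha\otimes w_\alpha$. Call $\sum_i\alpha_i^2$ the *height* of $\alpha$. Let $V_N$ be the space of those $w$ that involve only exponents of height at most $N$, and put $W_N=V_N\cap W(U)$. For weakly decreasing $\nu\in\mathbb N^n$, put
$$U^\nu=\{u\in U:\ g_iu=tu\text{ whenever }\nu_i=\nu_{i+1}\}.$$

**Lemma 3.** *The operators $p_\ell(\theta)$ preserve $W_N$. The map $w\mapsto(w_\nu)_\nu$ induces an isomorphism*
$$W_N/W_{N-1}\;\cong\;\bigoplus_\nu U^\nu,$$
*where $\nu$ runs over the weakly decreasing vectors of height $N$. Under this isomorphism, $p_\ell(\theta)$ acts on $U^\nu$ as $\sum_iq^{\ell\nu_i}\theta_i^\ell$.*

*Proof.* For $a>b$,
$$X_{i+1}\partial_i(X_i^bX_{i+1}^a)=-X_{i+1}\partial_i(X_i^aX_{i+1}^b)=X_i^{a-1}X_{i+1}^{b+1}+\dots+X_i^bX_{i+1}^a.$$
Every term on the right has height less than $a^2+b^2$ except the last, whose exponents are strictly increasing. By (1)–(3), $V_N$ is therefore $\mathcal A_n$-stable, so $p_\ell(\theta)$ preserves $W_N$. Moreover, for $w\in V_N$ and $\alpha$ of height $N$,
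$$(g_iw)_\alpha=g_i\,w_{s_i\alpha}\qquad\text{if }\alpha_i\ge\alpha_{i+1},\tag{7}$$
$$(g_i^{-1}w)_\alpha=g_i^{-1}w_{s_i\alpha}\qquad\text{if }\alpha_i\le\alpha_{i+1},\tag{8}$$
$$(\pi_nw)_\alpha=q^{\alpha_1}\pi_n\,w_{(\alpha_2,\dots,\alpha_n,\alpha_1)}.\tag{9}$$
Formula (7) holds because the divided difference in (3) does not contribute to such a coefficient. Formula (8) is (7) applied to $g_i^{-1}w$ and $s_i\alpha$. Formula (9) follows from (2).

*The action.* Let $\nu$ be weakly decreasing of height $N$. Compute $(\theta_iw)_\nu$ by removing the factors of (1) from left to right. By (7), the entry $\nu_i$ moves to the first position, passing entries at least as large. By (9), it jumps to the last position and contributes $q^{\nu_i}$. By (8), it returns to position $i$, passing entries at most as large. Hence
$$(\theta_iw)_\nu=q^{\nu_i}\theta_i\,w_\nu\qquad(w\in V_N),$$
which gives the formula for $p_\ell(\theta)$.

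*Injectivity.* For $w\in W_N$, formula (7) reads $tw_\alpha=g_iw_{s_i\alpha}$. So $w_\nu\in U^\nu$, and $w_\nu=0$ forces $w_\alpha=0$ for every rearrangement $\alpha$ of $\nu$.

*Surjectivity.* A reduced word never exchanges the same pair of entries twice. Starting from a weakly decreasing $\nu$, we may therefore apply (7) at each letter, and we obtain
$$(g_\sigma w)_\nu=g_\sigma w_{\sigma^{-1}\nu}\qquad(w\in V_N,\ \sigma\in S_n).$$
For $u\in U^\nu$, the vector $\sum_\sigma g_\sigma(X^\nu\otimes u)$ lies in $W_N$. Its coefficient at $\nu$ is
$$\sum_{\sigma\nu=\nu}g_\sigma u=\Big(\sum_{\sigma\nu=\nu}t^{\operatorname{length}(\sigma)}\Big)u,$$
and the scalar is nonzero. Its coefficients at the other weakly decreasing vectors of height $N$ vanish. ∎

The next lemma is Young's rule, which is especially simple in the basis (4). For a standard tableau $\tau$, let $\nu\circ\tau$ be the filling $\square\mapsto\nu_{\tau(\square)}$.

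**Lemma 4.** *The space $(S^\mu)^\nu$ has the basis*
$$v_T=\sum_{\tau:\ \nu\circ\tau=T}v_\tau,$$
*where $T$ runs over the reverse tableaux of shape $\mu$ with entries $\nu_1,\dots,\nu_n$. The operator $\sum_iq^{\ell\nu_i}\theta_i^\ell$ multiplies $v_T$ by $\sum_{\square\in\mu}q^{\ell T(\square)}t^{\ell c(\square)}$.*

*Proof.* By (4), $g_iv_\tau=tv_\tau$ if $i$ and $i+1$ share a row, and $g_iv_\tau=-v_\tau$ if they share a column. Otherwise $s_i\tau$ is standard and $a_i(\tau)+a_i(s_i\tau)=t-1$. In that case the $t$-eigenspace of $g_i$ in the plane $\langle v_\tau,v_{s_i\tau}\rangle$ is the line through $v_\tau+v_{s_i\tau}$.

So $\sum k_\tau v_\tau$ lies in $(S^\mu)^\nu$ if and only if, for every $i$ with $\nu_i=\nu_{i+1}$:

* (i) $k_\tau=k_{s_i\tau}$ whenever $s_i\tau$ is standard;
* (ii) $k_\tau=0$ whenever $i$ and $i+1$ share a column of $\tau$.

The fillings $T=\nu\circ\tau$ are exactly those with entries $\nu$ that decrease weakly along rows and columns. Choosing $\tau$ in the fibre over $T$ amounts to choosing a linear extension of each skew shape $T^{-1}(a)$, ordered from northwest to southeast. Any two linear extensions of a finite poset are connected by exchanges of consecutive incomparable elements. Thus (i) says that $k_\tau$ is constant on each fibre.

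If $T$ is strict in columns, (ii) imposes nothing on its fibre. Otherwise some $T^{-1}(a)$ contains a box $x$ directly above a box $y$. Some linear extension makes these consecutive: list the predecessors of $y$ other than $x$, then $x$, then $y$, then the rest. So (ii) forces the constant on this fibre to be zero.

This proves the first assertion. The second holds for each summand $v_\tau$ by (4). ∎

## 5. Proof of the theorem

**(a)** The algebra $\mathcal E^+$ acts on $W^{(n)}$ through its $n$th component. Twist this action by the automorphisms of Lemma 2 with $k=-1$ and $z=t^{c(\square)}$, once for each $\square\in\lambda^{(n)}$. Then $P_{\ell,0}$ acts by $q^\ell p_\ell(X)$ and $P_{0,\ell}$ acts by $\Delta_\ell^{(n)}$.

Lemma 1 with $z=t^{c(\square_0)}$ gives
$$\Phi\,p_\ell(X)=p_\ell(X)\,\Phi,\qquad\Phi\,\Delta_\ell^{(n+1)}=\Delta^{(n)}_\ell\,\Phi.\tag{10}$$
So the $W^{(n)}$ form an inverse system of graded $\mathcal E^+$-modules. Its graded limit is $\widetilde W_\lambda$, with the stated action.

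**(b)** *The values $E_1(T)$ are distinct.* For $a\ge1$, the coefficient of $q^at^c$ in $E_1(T)$ is the number of entries equal to $a$ on the diagonal of content $c$. Entries decrease along each diagonal, so these numbers determine $T$.

*Finite rank.* Let $\Omega_n\subset\Omega(\lambda)$ consist of the tableaux supported in $\lambda^{(n)}$. Since $n-|\lambda|\ge\lambda_1$, extension by zero identifies the reverse tableaux of shape $\lambda^{(n)}$ with $\Omega_n$. For $T\in\Omega_n$, let $\nu(T)$ list its entries in decreasing order, and let $v_T^{(n)}$ be the vector of Lemma 4.

By Lemmas 3 and 4, the $v_T^{(n)}$ form a basis of the associated graded space of $W^{(n)}$ for the height filtration, and $\Delta_\ell^{(n)}$ acts on them by $E_\ell(T)$. Each $W_N$ is finite-dimensional and the $E_1(T)$ are distinct. Hence $v_T^{(n)}$ lifts uniquely to an eigenvector $P_T^{(n)}$ of $\Delta_1^{(n)}$, and these lifts form a basis of $W^{(n)}$. The coefficient of $X^{\nu(T)}$ in $P_T^{(n)}$ is $v_T^{(n)}$.

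The degree operator and the $\Delta_\ell^{(n)}$ commute with $\Delta_1^{(n)}$, so they preserve its eigenlines. Reading off the coefficient of $X^{\nu(T)}$ shows that $P_T^{(n)}$ has degree $|T|$ and $\Delta_\ell^{(n)}$-eigenvalue $E_\ell(T)$.

*Stability.* Let $T\in\Omega_{n+1}$. By (10), $\Phi P_T^{(n+1)}$ lies in the $E_1(T)$-eigenspace of $\Delta_1^{(n)}$. This space is zero if $T\notin\Omega_n$, and it is spanned by $P_T^{(n)}$ if $T\in\Omega_n$. In the second case, the coefficient of $X^{\nu(T)}$ in $\Phi P_T^{(n+1)}$ is $r(v_T^{(n+1)})$. This equals $v_T^{(n)}$ by the definitions of $r$ and $v_T$. Therefore
$$\Phi P_T^{(n+1)}=\begin{cases}P_T^{(n)}&\text{if }T\in\Omega_n,\\0&\text{otherwise.}\end{cases}$$

Set $\mathfrak P_T=\lim_nP_T^{(n)}$. For each $d$, there are finitely many $T\in\Omega(\lambda)$ with $|T|=d$, and they all lie in $\Omega_n$ for large $n$. In degree $d$, the maps $\Phi$ are thus eventually isomorphisms that match the bases. So the $\mathfrak P_T$ form a basis of $\widetilde W_\lambda$, with the stated degrees and eigenvalues. ∎

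## 6. Comparison of conventions

Nothing in this section is used above.

**The normalization in [1].** There the symmetric polynomial indexed by $T$ is specified as a Hecke-invariant vector
$$\widehat P_T^{(n)}=F_{\mathrm{top}(T)}+\sum_{y\ne\mathrm{top}(T)}\kappa_yF_y .$$
The $F_y$ that occur are $\theta$-eigenvectors whose weights are distinct rearrangements of $(q^{T(\square)}t^{c(\square)})_\square$. Such a vector has $\Delta_1^{(n)}$-eigenvalue $E_1(T)$, so it is a nonzero multiple of $P_T^{(n)}$. We check that the multiple does not depend on $n$.

In the notation of [1], the $F_\tau$ are generated from the vectors $1\otimes\tau$, for standard $\tau$, by
$$F_{s_i\tau}=(g_i+\kappa)F_\tau\quad(s_i\tau>\tau),\qquad F_{\Psi\tau}=q^{w_\tau(1)}X_n\pi_n^{-1}F_\tau .$$
The scalar $\kappa$ depends only on coordinates $i$ and $i+1$ of the weight. Let $\tau^+$ be $\tau$ with the label $(n+1)q^0$ added in $\square_0$. Then $(s_i\tau)^+=s_i(\tau^+)$ and $(\Psi\tau)^+=s_n\Psi(\tau^+)>\Psi(\tau^+)$. By (3) and Lemma 1,
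$$\Phi\,(g_n+\kappa)X_{n+1}\pi_{n+1}^{-1}=X_n\Phi\,g_n\pi_{n+1}^{-1}=X_n\pi_n^{-1}\Phi .$$
Induction along the recursion now gives $\Phi F_{\tau^+}=F_\tau$.

For $T\in\Omega_n$, the top tableau in rank $n+1$ is $\mathrm{top}(T)^+$. By Lemma 1, $\Phi$ preserves the first $n$ coordinates of a weight, and it kills a weight vector unless the last coordinate is $t^{c(\square_0)}$. So the component of $\Phi\widehat P_T^{(n+1)}$ in the weight of $F_{\mathrm{top}(T)}$ is exactly $F_{\mathrm{top}(T)}$. Since $\Phi\widehat P_T^{(n+1)}$ is proportional to $\widehat P_T^{(n)}$, the two are equal. The theorem therefore holds with $\mathfrak P_T$ normalized exactly as in [1].

**Negative powers.** In [2] the algebra also contains generators $P_{0,-\ell}$, which are scalar multiples of $(p_{-\ell}(\theta)\epsilon_n)_n$. To include them, invert the $\theta_i$ and take $z\ne0$ in Lemmas 1 and 2, using Laurent polynomials in $\theta$. All the proofs then apply to $p_\ell(\theta)$ for every integer $\ell\neq0$.
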